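\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\mathfrak d}
\newcommand{\bX}{\bar X}
\DeclareMathOperator{\TV}{TV}
\newcommand{\step}[2]{\medskip\noindent$\bullet$ \textit{Step #1: #2.}}

\title[Failure of the mean-field limit in the singular Kuramoto model]{Cascades of collisions and failure of the mean-field limit in the Kuramoto model with supercritical singular couplings}
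\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the limit of many oscillators in the Kuramoto model with the singular Hebbian coupling $\sin\theta/|\theta|^{2\alpha}$. For $\alpha\le\frac12$ this limit is known to be unique and to solve a kinetic equation. We prove that both facts fail in the whole supercritical regime $\frac12<\alpha<1$. First, independent natural frequencies disappear from the limit, so that the kinetic equation is not the macroscopic model. Second, \emph{every} smooth positive phase density is the initial datum of a continuum of mean-field limits, which differ from each other at every positive time. Displacements much smaller than the spacing between oscillators are enough to change the limit, and propagation of chaos fails. From densities near the incoherent one, the population can synchronize completely at any prescribed phase, in a time independent of its size. The proof is a control argument run backwards in time, in which the controls are the collision times of an infinite cascade of clusters.
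\end{abstract}
\maketitle

\section{Introduction}

Large populations of rhythmic units, such as pacemaker cells or neurons, often settle on a common rhythm. The Kuramoto model \cite{Ku} describes this as a competition between natural frequencies and coupling. Most of its theory begins by replacing the $N$ oscillators with a kinetic equation \cite{AB}, a step that is rigorous for smooth couplings \cite{La}. In a neural network the coupling is itself adaptive, since by Hebb's rule \cite{He} it is reinforced between units that fire together. In a limit of fast learning and short range, Park, Poyato and Soler \cite{PPS} obtained from this rule the system
\begin{equation}\label{KM}
\dot\theta_i=\Omega_i+\frac KN\sum_{j=1}^Nh(\theta_j-\theta_i),\qquad h(\theta)=\frac{\sin\theta}{|\theta|_o^{2\alpha}},
\end{equation}
where $K>0$ and $|\theta|_o$ is the distance from $\theta$ to $2\pi\Z$. The ranges $0<\alpha<\frac12$, $\alpha=\frac12$ and $\frac12<\alpha<1$ are called subcritical, critical and supercritical. In the last one the force is unbounded. Solutions in Filippov's sense were built in \cite{PPS} by gluing the oscillators that collide, and their uniqueness was left open for $N>2$.

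The macroscopic model proposed in \cite[Section 2.5]{PPS} is the equation
\begin{equation}\label{kinetic}
\partial_tf+\partial_\theta\big((\Omega-K\,h*\rho)f\big)=0,\qquad \rho=\int f\,d\Omega,
\end{equation}
and its derivation from \eqref{KM} was posed there as a problem for each of the three regimes. Poyato \cite{Po} solved it for $\alpha\le\frac12$. In that range \eqref{kinetic} has a unique measure solution in Filippov's sense, solutions separate at most exponentially in Wasserstein distance, and the empirical measures converge. For $\alpha>\frac12$ he obtained, through a limit of vanishing inertia, weak solutions of the equation for identical oscillators,
\begin{equation}\label{agg}
\partial_t\rho=K\,\partial_\theta(\rho\;h*\rho).
\end{equation}
As far as we know, both uniqueness and the mean-field limit have remained open in that regime.

We show that the answer is negative, so that $\alpha=\frac12$ is the exact threshold. All our results hold for every $\alpha\in(\frac12,1)$ and every $K>0$.

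The first result concerns independent data. Filippov solutions are unique and never separate after a collision (Proposition \ref{P-wp}). As a consequence, if the natural frequencies are sampled from a law $g$ of mean zero, independently of the phases, then every limit has the form $\rho_t\otimes g$, where $\rho$ solves \eqref{agg}. Unless the oscillators are identical or the initial phases are uniformly distributed, such a curve does not solve \eqref{kinetic} with any single-valued mean field (Theorem \ref{T-iid}).

One could then hope that \eqref{agg} predicts the limit. Our second and main result, Theorem \ref{T-main}, shows that the initial distribution does not determine the limit at all. \emph{Every smooth positive density $\rho_0$ is the initial datum of a continuum of solutions of \eqref{agg}, pairwise different at every positive time, and each of them is a mean-field limit of \eqref{KM} for every law $g$.} These solutions have finitely many atoms for $t>0$ and satisfy the energy identity, so an energy criterion cannot discard them. For identical oscillators they are reached from phases that lie within $O(N^{-1-\gamma})$ of the quantiles of $\rho_0$ in quadratic mean, with $\gamma>0$. Propagation of chaos fails at every such $\rho_0$ (Corollary \ref{C-chaos}).

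The third result measures the size of this indeterminacy. Any finite configuration of phases is reached, after a fixed time, from all densities close enough to the uniform one (Theorem \ref{T-sync}). In particular, a vanishing perturbation of the incoherent state can synchronize the whole population, at any chosen phase, in a time independent of $N$.

Let $s=2\alpha-1$. The linearization of \eqref{agg} is a backward fractional heat equation of order $s$. This ill-posedness does not by itself give non-uniqueness, because a perturbation of wave number $k$ may simply saturate into $k$ small clusters, which are weakly close to the unperturbed density. Information has to travel from arbitrarily small scales up to the largest one in finite time. We arrange this by reversing time. Clusters then repel each other, and we are free to choose when each of them splits. A chain of clusters of mass $\ell$ behaves like the continuum with an additional stress of size $\ell^{2-s}$, so shifting the splitting times acts as a control of that size. The errors created by a splitting are of size $\ell^2$, and the gain $\ell^s$ is small precisely in the supercritical regime. We use the control to cancel the low modes of the error, let the diffusion damp the high modes, and start again with $\ell/2$.

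The alternation of control and free decay is borrowed from Lebeau and Robbiano \cite{LR}. Bressan and Nguyen \cite{BN} used a backward construction with infinitely many collisions to disprove uniqueness for pressureless gases in dimension two or more. The idea that an inverse cascade limits predictability goes back to Lorenz \cite{Lo}. Other related work, and the question that we leave open, are discussed in Subsection \ref{SS-comp}.

The paper is organized as follows. Section \ref{S-prelim} fixes the notions of solution. Section \ref{S-wp} treats the finite system, forwards and backwards in time. Section \ref{S-iid} identifies the limits for independent frequencies. The cascade is built in Section \ref{S-cascade}, and its consequences are drawn in Section \ref{S-main}. Appendix \ref{App} contains two standard estimates for smooth profiles.

\section{Preliminaries}\label{S-prelim}

\subsection{Basic properties and definitions}
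From now on $s=2\alpha-1\in(0,1)$, and we rescale time so that $K=1$. We write $\T=\R/2\pi\Z$, set $h=0$ on $2\pi\Z$, and put $w:=-h'$. On $(0,\pi]$ we have $w(\theta)=\theta^{-2-s}((1+s)\sin\theta-\theta\cos\theta)>0$. The kernel $h$ is odd, periodic and locally $C^{1,1}$ in $(0,2\pi)$, and
\begin{gather}
c|\theta|_o^{-1-s}\le w(\theta)\le C|\theta|_o^{-1-s},\qquad |h''(\theta)|\le C|\theta|_o^{-2-s},\label{h1}\\
h(\theta)=\theta^{-s}(1+O(\theta)),\qquad h''(\theta)=s(1+s)\theta^{-2-s}(1+O(\theta))\quad\text{as }\theta\downarrow0.\label{h2}
\end{gather}
No other property of $h$ will be used. The potential $W(\theta)=\int_0^\theta h$ is even, continuous and periodic, and it is concave on $[0,2\pi]$.

It is convenient to allow unequal masses $m_1,\dots,m_n>0$, with sum one, and frequencies $\omega_1,\dots,\omega_n$. A \emph{cluster} of $x\in\R^n$ is a maximal set of indices whose phases agree modulo $2\pi$.

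\begin{definition}
A \emph{Filippov solution} is a locally absolutely continuous curve $x(t)$ such that, for almost every $t$ and every cluster $E$ of $x(t)$,
\begin{equation}\label{Fil}
\sum_{k\in E}m_k\dot x_k=\sum_{k\in E}m_k\Big(\omega_k+\sum_{l\notin E}m_l\,h(x_l-x_k)\Big).
\end{equation}
The oscillators are \emph{identical} if all $\omega_k$ vanish.
\end{definition}

For $m_k=1/N$, the equations \eqref{Fil} describe Filippov's set-valued map of \eqref{KM}; see \cite[Proposition 4.1]{PPS}. The interaction energy is $\cE(x)=\sum_{k<l}m_km_lW(x_l-x_k)$.

\subsection{Macroscopic formulation of the problem}
The empirical measures of \eqref{KM} are
\[
f^N_t=\frac1N\sum_{i=1}^N\delta_{(\theta_i(t),\Omega_i)},\qquad \rho^N_t=\frac1N\sum_{i=1}^N\delta_{\theta_i(t)}.
\]
Probability measures carry the narrow topology, and curves converge locally uniformly in time. A \emph{frequency law} is a probability measure $g$ on $\R$ with finite first moment and mean zero. A nonzero mean is removed by a rotating frame.

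A \emph{weak solution} of \eqref{agg} is a continuous curve of probability measures on $\T$ such that, for all $\varphi\in C^2(\T)$,
\begin{equation}\label{weak}
\frac d{dt}\int\varphi\,d\rho_t=-\frac12\iint\big(\varphi'(\theta)-\varphi'(\theta')\big)h(\theta-\theta')\,d\rho_t(\theta)\,d\rho_t(\theta').
\end{equation}
Since $s<1$, the integrand is continuous on $\T^2$ and is bounded by $C\|\varphi\|_{C^2}$.

\begin{definition}
A \emph{cluster solution} is a continuous curve $(\rho_t)_{t\ge0}$ of probability measures on $\T$ which, on every interval $[t_*,\infty)$ with $t_*>0$, is the empirical measure of a Filippov solution of \eqref{KM} with finitely many identical oscillators. Their number may depend on $t_*$.
\end{definition}

Cluster solutions satisfy \eqref{weak}, by \eqref{Fil} and symmetrization. On $[t_*,\infty)$, the loss of energy $\frac12\iint W(\theta-\theta')\,d\rho_t\,d\rho_t$ equals the time integral of the mean square velocity. Since $W$ is continuous, this identity extends to $t_*=0$.

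\section{Well-posedness of the finite system}\label{S-wp}

\subsection{Forwards in time}

\begin{proposition}\label{P-wp}
Every initial configuration generates a unique global Filippov solution. Oscillators that collide remain together, so an ordering $x_1\le\dots\le x_n\le x_1+2\pi$ is preserved. For fixed $n$, the solution depends continuously on the masses, the frequencies and the initial phases.
\end{proposition}

\begin{proof}
\step{1}{Sticking} Let $E$ be a cluster at time $t_*$. Add multiples of $2\pi$ so that its phases coincide, and let $d(t)=\max_Ex_k-\min_Ex_k$. For a short time $d$ is small and $E$ stays away from the other oscillators. Two absolutely continuous functions have the same derivative almost everywhere on the set where they agree. Hence each oscillator moves with the mean velocity of its cluster. Where $d>0$, apply \eqref{Fil} to the top and bottom clusters of $E$. All forces exerted by members of $E$ point inwards, so
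\[
\dot d\le C-2(\min_km_k)\,h(d)\qquad\text{a.e. on }\{d>0\}.
\]
The right side is negative for small $d$. Thus $d$ remains zero, and no cluster ever splits.

\step{2}{Existence and uniqueness} By Step 1 there are at most $n-1$ collision times. Between them the clusters solve a locally Lipschitz system, with summed masses and averaged frequencies. This gives uniqueness. Along these systems $\sum m_k\dot x_k^2=\sum m_k\omega_k\dot x_k-\frac d{dt}\cE$, whence
\begin{equation}\label{H1}
\int_0^T\sum_km_k\dot x_k^2\,dt\le T\sum_km_k\omega_k^2+C.
\end{equation}
A classical solution therefore has a limit at the end of a finite maximal interval. That limit contains a new collision, and we continue by gluing, as in \cite[Theorem 3.5]{PPS}.

\step{3}{Continuity} If the data converge, \eqref{H1} gives a locally uniformly convergent subsequence, with limit in $H^1_{loc}$. A cluster $E$ of the limit at time $t$ is separated from its complement near $t$, and the same holds along the subsequence. Summing \eqref{Fil} over the clusters contained in $E$ and using that $h$ is odd, we obtain \eqref{Fil} for $E$ itself. This identity passes to the limit, and uniqueness concludes the proof.
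\end{proof}

\subsection{Backwards in time}
For identical oscillators the reversed system is repulsive, and a cluster can be opened at any moment. Let $\mathcal K=\{x_1\le\dots\le x_n\le x_1+2\pi\}$ and $|x|^2=\sum m_kx_k^2$.

\begin{lemma}\label{L-back}
For every $y\in\mathcal K$ and $T\in\R$ there is $x\in H^1_{loc}((-\infty,T];\R^n)$ with $x(T)=y$ which, for $t<T$, lies in the interior of $\mathcal K$ and solves $\dot x_k=\sum_lm_lh(x_l-x_k)$. If the masses are equal and $x^*$ is the equally spaced configuration with the same mean as $y$, then $|x(t)-x^*|\le e^{-c(T-t)}|y-x^*|$.
\end{lemma}

\begin{proof}
Let $\Phi=-\cE$ on $\mathcal K$ and $\Phi=+\infty$ outside. This function is convex and lower semicontinuous. By \cite[Theorems 3.2 and 3.6]{Br}, its gradient flow from a point where it is finite is global, has locally square integrable velocity, and lies in the domain of $\partial\Phi$ at all positive times. Moving by an amount $\eta$ from a boundary point of $\mathcal K$ towards an interior point lowers $\Phi$ by at least $c\eta^{1-s}-C\eta$. Hence $\partial\Phi$ is empty on the boundary, and reversing time gives $x$. The mean of $x$ is conserved, $x^*$ is an equilibrium, and $w\ge c$. Therefore $\frac d{dt}|x-x^*|^2\ge2c|x-x^*|^2$.
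\end{proof}

\section{Rigorous limit for independent natural frequencies}\label{S-iid}

\begin{theorem}\label{T-iid}
Let the $\Omega_i$ be independent, with a common frequency law $g$, and independent of the initial phases. Assume that $\rho^N_0\to\rho_0$ in probability.
\begin{enumerate}
\item Every subsequence of $(f^N)$ has a further subsequence that converges in law. Any limit is almost surely of the form $f_t=\rho_t\otimes g$, where $\rho$ is a weak solution of \eqref{agg} with datum $\rho_0$.
\item If $g\ne\delta_0$ and $\rho_0$ is not uniform, no such curve solves
\[
\partial_tf+\partial_\theta\big((\Omega+v(t,\theta))f\big)=0
\]
in distributions on an interval $(0,T)$, for any $v\in L^1(d\rho_t\,dt)$. In particular, $f^N$ does not converge to a classical solution of \eqref{kinetic}.
\end{enumerate}
\end{theorem}

\begin{proof}
Label the oscillators in the order of their initial phases. The $\Omega_i$ are still independent with law $g$, and the order persists by Proposition \ref{P-wp}. For $\psi\in L^1(g)$ with $\int\psi\,dg=0$, the law of large numbers gives
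\[
\Delta_N(\psi):=\max_{k\le N}\Big|\frac1N\sum_{i\le k}\psi(\Omega_i)\Big|\longrightarrow0\quad\text{in probability}.
\]
For $\varphi\in C^1(\T)$, the sequence $i\mapsto\varphi(\theta_i(t))$ has variation at most $2\pi\|\varphi'\|_\infty$. Summation by parts yields
\begin{equation}\label{abel}
\sup_{t\ge0}\Big|\frac1N\sum_i\varphi(\theta_i(t))\psi(\Omega_i)\Big|\le C\|\varphi\|_{C^1}\Delta_N(\psi).
\end{equation}
Thus $f^N_t-\rho^N_t\otimes g\to0$ in probability, uniformly in time.

Since $\varphi'(\theta_i)$ is constant on clusters, \eqref{Fil} shows that $\rho^N$ satisfies \eqref{weak} with the additional term $\frac1N\sum\varphi'(\theta_i)\Omega_i$. By \eqref{abel}, this term is at most $C\|\varphi\|_{C^2}\Delta_N(\mathrm{id})$. The Arzel\`a--Ascoli theorem gives tightness of $(\rho^N)$, and the time-integrated form of \eqref{weak} passes to the limit. This proves (1).

For (2), choose $\psi\in C_c^\infty(\R)$ with $\int\psi\,dg=0$ and $\int\Omega\psi\,dg\neq0$. Testing with $\varphi(t,\theta)\psi(\Omega)$ gives $\partial_\theta\rho=0$ on $(0,T)$. By continuity, $\rho_0$ would be uniform.
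\end{proof}

In the other direction, every cluster solution is attained.

\begin{lemma}\label{L-attain}
Let $\rho$ be a cluster solution and $g$ a frequency law. There are smooth positive densities $\varrho^N\to\rho_0$ such that, if the initial data $(\theta_i(0),\Omega_i)$ are independent with law $\varrho^N\otimes g$, then $f^N\to\rho\otimes g$ in probability.
\end{lemma}

\begin{proof}
First sample from $\rho_{1/k}\otimes g$, with $k$ fixed. The oscillators placed at one atom move as a single particle. As $N\to\infty$, its mass tends to that of the atom and its frequency tends to zero. By Proposition \ref{P-wp}, $\rho^N\to\rho_{\cdot+1/k}$ in probability. Letting $k=k(N)\to\infty$ slowly enough, we get $\rho^N\to\rho$.

For fixed $N$ the flow is continuous in the initial phases. The convergence therefore survives if $\rho_{1/k(N)}$ is convolved with a sufficiently narrow heat kernel. Finally, \eqref{abel} gives the convergence of $f^N$.
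\end{proof}

\section{Cascades of collisions issued from a smooth density}\label{S-cascade}

\subsection{Lagrangian description}
A \emph{profile} is a nondecreasing function $X:\R\to\R$ with $X(m+1)=X(m)+2\pi$. It represents the image in $\T$ of Lebesgue measure on $[0,1)$. The difference of two profiles is periodic. Norms, the total variation $\TV$ and the product $\langle\cdot,\cdot\rangle$ refer to $\R/\Z$, and $\|\cdot\|$ is the $L^2$ norm. Set
\[
\V[X](m)=\int_0^1h\big(X(m')-X(m)\big)\,dm'.
\]
If $X$ is constant on the cells of a finite partition of $\R/\Z$ into half-open arcs, then $\partial_tX=\V[X]$ is the system of identical oscillators with one oscillator of mass $|I|$ for each cell $I$.

Fix a smooth positive density $\rho_0$ and a profile $X_0$ that represents it. Then $X_0$ is smooth and $X_0'>0$. In this section all constants, including those in $O(\cdot)$ and $o(\cdot)$, depend only on $s$, on $\min X_0'$ and on bounds for finitely many derivatives of $X_0$ of positive order. We put
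\[
\beta=\frac{s^2}{200},\qquad \gamma=\min\Big\{\frac\beta2,\,1-s\Big\},
\]
and
\[
\kappa_k=\int_0^1\!\!\int_0^1(k+y-x)^{-s}\,dx\,dy-k^{-s},\qquad \kappa=\sum_{k\ge1}k\kappa_k.
\]
By convexity and Taylor's formula, $0<\kappa_k\le Ck^{-2-s}$, so $0<\kappa<\infty$.

We cannot expect a smooth solution issued from $X_0$, but a smooth approximate solution is enough. It contains a correction that accounts for clusters of a planned mass $\bar\ell(t)$. The next two lemmas are proved in Appendix \ref{App}.

\begin{lemma}\label{L-ref}
There is $T_0\in(0,1]$ with the following property. For every measurable $\bar\ell:[0,T_0]\to[0,1]$ there are profiles $\bX(t)$, with $\bX(0)=X_0$ and constant mean $\int_0^1\bX\,dm$, such that $\partial_m\bX\ge c$ and
\begin{equation}\label{ref}
\partial_t\bX=\V[\bX]-\bar\ell^{\,2-s}\partial_mb+R,\qquad b:=\kappa(\partial_m\bX)^{-s},\qquad |R|\le Ct^{2/\beta}.
\end{equation}
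The functions $\partial_m\bX$ and $\partial_t\bX$ are bounded in every $C^k(\R/\Z)$, uniformly in $t$ and $\bar\ell$. If $A$ is an affine profile and $X_0\to A$ in $C^\infty$, then $\bX\to A$ uniformly.
\end{lemma}

The linearization of $\V$ at $\bX(t)$ is the symmetric operator
\[
\cL\chi(m)=\int_0^1w\big(\bX(m')-\bX(m)\big)\big(\chi(m)-\chi(m')\big)\,dm'.
\]

\begin{lemma}\label{L-dual}
For $t'\in[0,T_0)$ and smooth $\chi(t')$, the equation $\partial_t\chi=-\cL\chi$ has a solution on $[t',T_0]$, smooth in $m$ and Lipschitz in $t$, with
\[
\|\chi(t)\|_{H^3}+\|\partial_t\chi(t)\|_{H^2}+(t-t')^{1/2}\|\chi(t)\|_{H^{3+s/2}}\le C\|\chi(t')\|_{H^3}.
\]
\end{lemma}

\subsection{The stress of a partition}
Fix a time and a small $\ell>0$. Let $\cP$ be a partition whose cells have length $\ell$ or $\ell/2$, and let $\Pi$ be the operator of averaging over its cells. A \emph{step function} is a function that is constant on cells, and $[v]_p$ is its jump at a cut point $p$.

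We write each unordered pair of distinct cells as $(I,J)$, in such a way that a shortest arc from the midpoint of $I$ to that of $J$ is positively oriented. The length of this arc is $d_{IJ}\ge\ell/2$, and the pair \emph{crosses} the cut points that lie on it. We lift $I$ and $J$ to $\R$ accordingly. For $m\in I$ and $m'\in J$ we write $\Delta\chi=\chi(m')-\chi(m)$, and we put $z_{IJ}=\Delta\Pi\bX$. Then $z_{IJ}\in(0,2\pi)$, and $|z_{IJ}|_o$ is comparable to $d_{IJ}$.

\begin{lemma}\label{L-stress}
There are numbers $\sigma_p$ such that, for every step function $v$,
\begin{equation}\label{stress}
\langle\V[\Pi\bX]-\V[\bX],v\rangle=\sum_p\sigma_p[v]_p,\qquad|\sigma_p|\le C\ell^{2-s}.
\end{equation}
If $\ell\le r\le\frac14$ and all cells meeting $[p-r,p+r]$ have the same length $\ell_p$, then
\begin{equation}\label{stress2}
|\sigma_p-\ell_p^{2-s}b(p)|\le C\ell^2r^{-s}.
\end{equation}
\end{lemma}

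\begin{proof}
Since $h$ is odd, the left side of \eqref{stress} equals $\sum_{(I,J)}e_{IJ}\,\Delta v$, where
\[
e_{IJ}=\iint_{I\times J}\big(h(\Delta\bX)-h(z_{IJ})\big)\,dm\,dm'.
\]
We define $\sigma_p$ as the sum of $e_{IJ}$ over the pairs that cross $p$.

The function $\zeta=\Delta\bX-z_{IJ}$ is $O(\ell)$ and has mean zero on $I\times J$. For non-adjacent cells, Taylor's formula gives
\begin{equation}\label{taylor}
e_{IJ}=\iint_{I\times J}\zeta^2\int_0^1(1-y)\,h''(z_{IJ}+y\zeta)\,dy\,dm\,dm'.
\end{equation}
Hence $|e_{IJ}|\le C\ell^4d_{IJ}^{-2-s}$. For adjacent cells the same bound follows from $|h|\le C|\theta|_o^{-s}$. Only $O(k)$ pairs cross $p$ with $k\ell/2\le d_{IJ}<(k+1)\ell/2$. The pairs with $d_{IJ}\ge r$ therefore contribute at most $C\ell^2r^{-s}$ to $\sigma_p$. The choice $r=\ell/2$ gives \eqref{stress}.

Under the hypothesis of \eqref{stress2}, the remaining pairs have $d:=d_{IJ}=k\ell_p<r$, and there are exactly $k$ of them for each $k$. With $\mu=\partial_m\bX(p)$, we claim that
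\begin{equation}\label{eIJ}
e_{IJ}=\ell_p^{2-s}\mu^{-s}\kappa_k+O(\ell^4d^{-1-s}).
\end{equation}
The main term is the value of $e_{IJ}$ for $h=\theta^{-s}$ and $\bX=\mu m$. For $k=1$, the claim follows from $h(\Delta\bX)=(\mu(m'-m))^{-s}(1+O(\ell))$ and the analogous formula for $h(z_{IJ})$. For $k\ge2$ we have
\[
z_{IJ}=\mu d+O(d^2),\qquad\zeta=\mu(m'-m-d)+O(\ell d).
\]
By \eqref{h2}, replacing $z_{IJ}$, $\zeta$ and $h''$ by their leading terms changes the integrand of \eqref{taylor} by $O(\ell^2d^{-1-s})$. This proves \eqref{eIJ}.

The errors in \eqref{eIJ} add up to $O(\ell^2r^{1-s})$, and the omitted tail of the series for $\kappa$ contributes $O(\ell^2r^{-s})$.
\end{proof}

Now let $X$ be a step profile with strictly increasing values, and put $u=X-\Pi\bX$. For $z$ and $z+v$ in $(0,2\pi)$, set $\dd(z,v)=-(h(z+v)-h(z))v\ge0$. The \emph{dissipation} is
\[
D:=\langle\V[X]-\V[\Pi\bX],u\rangle=\sum_{(I,J)}|I||J|\,\dd(z_{IJ},\Delta u)\ge0.
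\]
It controls the linearization error, even when neighboring clusters are about to collide.

\begin{lemma}\label{L-lin}
For $\chi\in C^1$ and $0<\eta\le\frac12$,
\[
\big|\langle\V[X]-\V[\Pi\bX],\chi\rangle-\langle u,\cL\chi\rangle\big|\le C\|\chi\|_{C^1}\big(\eta\,\ell^{2-s}+\eta^{-1}D\big).
\]
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{dd}
\dd(z,v)\ge c|z|_o^{-s}\min\Big\{|v|,\frac{v^2}{|z|_o}\Big\},\qquad |z|_o\,|h(z+v)-h(z)+w(z)v|\le C\dd(z,v).
\end{equation}
For $|v|\le|z|_o/2$, both bounds follow from \eqref{h1}. For $|v|>|z|_o/2$, monotonicity gives $|h(z+v)-h(z)|\ge c|z|_o^{-s}$, which is the first bound. The second then holds because $|z|_o|h(z+v)-h(z)|\le2\dd$ and $|z|_ow(z)|v|\le C|z|_o^{-s}|v|$.

Write $z=z_{IJ}$, $d=d_{IJ}$ and $v=\Delta u$. The quantity to be estimated is the sum over $(I,J)$ of
\[
-\big(h(z+v)-h(z)+w(z)v\big)\iint_{I\times J}\Delta\chi\;+\;v\iint_{I\times J}\big(w(z)-w(\Delta\bX)\big)\Delta\chi.
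\]
By \eqref{dd}, the first terms add up to $O(\|\chi\|_{C^1}D)$. The second term is at most $C\|\chi\|_{C^1}|I||J|\,\ell d^{-1-s}|v|$. This follows from the bound on $h''$ for non-adjacent cells, and from the bound on $w$ for adjacent ones. Distinguishing whether $|v|\le\eta\ell$ or not, and using \eqref{dd} with $\eta\ell\le d$, we get
\[
\ell d^{-1-s}|v|\le\eta\ell^2d^{-1-s}+C\eta^{-1}\dd(z,v).
\]
It remains to note that $\sum|I||J|d_{IJ}^{-1-s}\le C\ell^{-s}$.
\end{proof}

Finally, suppose that $\partial_tX=\V[X]$ on a time interval in which $\cP$ is fixed. Then
\begin{equation}\label{ueq}
\partial_tu=\V[X]-\V[\Pi\bX]+\cR,\qquad\frac12\frac d{dt}\|u\|^2=D+\langle\cR,u\rangle,
\end{equation}
where $\cR=\V[\Pi\bX]-\Pi\partial_t\bX$. By \eqref{ref} and \eqref{stress}, every step function $v$ satisfies
\begin{equation}\label{res}
\langle\cR,v\rangle=\sum_p\big(\sigma_p-\bar\ell^{\,2-s}b(p)\big)[v]_p-\langle R,v\rangle.
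\end{equation}
We shall always have $\int_0^1X=\int_0^1X_0$. Then $u$ has mean zero and $\|u\|_\infty\le\TV(u)\le4\pi$.

\subsection{One stage of the cascade}
For a large integer $n$ and $j\ge0$, set
\[
\ell_j=\frac1{2^jn},\qquad t_j=\ell_j^\beta,\qquad t_j^*=t_j-\ell_j^{s/20}.
\]
For $n$ large we have $t_{j+1}<t_j^*<t_j<T_0$. We choose $\bar\ell=\ell_j$ on $(t_j^*,t_{j-1}^*]$, with $t_{-1}^*=T_0$, and let $\bX$ be given by Lemma \ref{L-ref}. Let $\cP_j$ be the partition into the cells $[k\ell_j,(k+1)\ell_j)$, and let $\Pi_j$ be its averaging operator.

\begin{definition}
A profile $X$ is \emph{admissible at level $j$} if it is constant on the cells of $\cP_j$, has the same mean as $X_0$, and $u=X-\Pi_j\bX(t_j)$ satisfies
\[
\|u\|\le\ell_j^{1+\gamma},\qquad\|u\|_{H^{-3}}\le\ell_j^{2-s+s/10}.
\]
\end{definition}

\begin{proposition}\label{P-stage}
There is $n_*$ such that the following holds for $n\ge n_*$ and all $j\ge0$. Every profile admissible at level $j$ is the value at $t_j$ of a Filippov solution $X(t)$ on $[t_{j+1},t_j]$, with one identical oscillator for each cell of $\cP_{j+1}$, such that $X(t_{j+1})$ is admissible at level $j+1$ and
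\begin{equation}\label{sup}
\|X(t)-\bX(t)\|_\infty\le C\ell_j^{1/3},\qquad t\in[t_{j+1},t_j].
\end{equation}
\end{proposition}

\begin{proof}
We write
\[
\ell=\ell_j,\quad\epsilon=\ell^{2-s},\quad\tau=\ell^{s/20},\quad L=\ell^{s/100},\quad\lambda=\ell^{1/12},\quad\hat t=\frac{t_j+t_{j+1}}2.
\]
Note that $L^s=\ell^{2\beta}$, that $\lambda\le\tau$, and that $t_j-\hat t=\hat t-t_{j+1}=c\ell^\beta$ is much larger than $\tau$. The symbol $o(\cdot)$ refers to $\ell\to0$, and $|R|\le C\ell^2$ throughout the stage.

\step{1}{Choice of the collision times} Let $Q$ be the projection onto the Fourier modes $|k|\le1/L$. Let $\phi$ be the primitive of $Qu(t_j)$ with mean zero. Admissibility gives
\begin{equation}\label{phi}
\|\phi\|_{C^1}\le C\|Qu(t_j)\|_{H^1}\le CL^{-4}\epsilon\,\ell^{s/10}=C\epsilon\,\ell^{3s/50}.
\end{equation}
Group the cells of $\cP_j$ into arcs $B$, called blocks, of length between $\lambda$ and $3\lambda$. Pick a point $m_B$ in each block and set
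\[
\xi_B=\frac{\phi(m_B)}{(1-2^{s-2})\,\epsilon\,b(t_j,m_B)}.
\]
By \eqref{phi}, $|\xi_B|\le C\ell^{3s/50}<\tau$ for small $\ell$.

Starting from $t_j$, solve the system backwards with Lemma \ref{L-back}. At time $t_j^*+\xi_B$, cut every cell of $B$ into two halves, give both halves the current value of $X$, and apply the lemma again. This defines a partition $\cP(t)$ and a profile $X(t)$ of constant mean. Except at finitely many times, the clusters of $X(t)$ are exactly the cells of $\cP(t)$. Read forwards, $X$ is therefore a Filippov solution on the cells of $\cP_{j+1}$.

From now on $\Pi$ and $u$ refer to $\cP(t)$. Let $\ell(t,m)$ be the length of the cell containing $m$, and define the control
\[
q(t,m)=\ell(t,m)^{2-s}-\bar\ell(t)^{2-s}.
\]
It satisfies $|q|\le\epsilon$ and vanishes for $t<t_j-2\tau$. On each block it is independent of $m$ and has one sign, and
\begin{equation}\label{q}
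\int_{t_{j+1}}^{t_j}q(t,m)\,dt=-(1-2^{s-2})\,\epsilon\,\xi_B=-\frac{\phi(m_B)}{b(t_j,m_B)},\qquad m\in B.
\end{equation}

When a block is cut, $u$ changes by a function that is supported in the block, is $O(\ell)$, and has mean zero on each of the former cells. This function is orthogonal to the former $u$. Over the whole stage, the jumps of $\|u\|^2$ thus add up to $O(\ell^2)$, and those of $\langle u,\chi\rangle$ add up to $O(\ell^2\sup_t\|\chi\|_{C^1})$.

\step{2}{Bound on the dissipation} By \eqref{stress} and \eqref{res}, $|\langle\cR,u\rangle|\le C\epsilon$. Integrating \eqref{ueq} backwards from $t_j$ gives $\|u\|^2\le C\epsilon$, and so $\|X-\bX\|^2\le C\ell$. Since $X$ is nondecreasing and $\bX$ is Lipschitz, a deviation $M$ at one point forces a deviation of at least $M/2$ on an interval of length $cM$. Hence $\|X-\bX\|_\infty^3\le C\ell$, which is \eqref{sup}.

Let $Z$ be the set of points within $2\ell^{3/4}$ of an endpoint of a block. It is a union of at most $1/\lambda$ arcs. We use \eqref{stress2} with $r=\ell^{3/4}$ outside $Z$, and \eqref{stress} inside. For every step function $v$,
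\begin{equation}\label{res2}
\Big|\langle\cR,v\rangle-\sum_pq(p)b(p)[v]_p\Big|\le C\epsilon\Big(\ell^{s/4}\big(\TV(v)+\|v\|_\infty\big)+\TV(v;Z)\Big).
\end{equation}
Take $v=u$. Both $X$ and $\Pi\bX$ are monotone and lie within $C\ell^{1/3}$ of $\bX$. The variation of $u$ on each arc of $Z$ is therefore $O(\ell^{1/3})$. On each block, summation by parts gives $|\sum_{p\in B}b(p)[u]_p|\le C\|u\|_\infty\le C\ell^{1/3}$. As $\ell^{1/3}/\lambda=\ell^{1/4}\le\ell^{s/4}$, we obtain $|\langle\cR,u\rangle|\le C\epsilon\ell^{s/4}$. Since also $\ell^2\le\epsilon\ell^{s/4}$, \eqref{ueq} yields
\begin{equation}\label{Dint}
\int_{t_{j+1}}^{t_j}D\,dt\le C\epsilon\,\ell^{s/4}.
\end{equation}

\step{3}{The weak norm} Let $t'\in[t_{j+1},\hat t\,]$, and let $\chi$ be given by Lemma \ref{L-dual} with $\|\chi(t')\|_{H^3}=1$. Then $\chi$ is bounded in $C^2$, and $b\,\partial_m\chi$ is uniformly Lipschitz in $(t,m)$.

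We apply \eqref{res2} to $v=\Pi\chi$. Here $\TV(v;Z)\le C\ell^{3/4}/\lambda=C\ell^{2/3}$, and on each block $\sum_{p\in B}b(p)[v]_p=\int_Bb\,\partial_m\chi\,dm+O(\ell)$. Thus
\[
\langle\cR,\chi\rangle=\langle\cR,\Pi\chi\rangle=\int_0^1q\,b\,\partial_m\chi\,dm+O(\epsilon\ell^{s/4}).
\]
Now differentiate $\langle u,\chi\rangle$ using \eqref{ueq}, and apply Lemma \ref{L-lin} with $\eta=\ell^{s/8}$. Taking into account \eqref{Dint} and the jumps, we find
\[
\langle u(t_j),\chi(t_j)\rangle-\langle u(t'),\chi(t')\rangle=\int_{t'}^{t_j}\!\!\int_0^1q\,b\,\partial_m\chi\,dm\,dt+O(\epsilon\ell^{s/8}).
\]
The control acts only within time $2\tau$ of $t_j$. By \eqref{q} and \eqref{phi}, the double integral equals
\[
-\int_0^1\phi\,\partial_m\chi(t_j)\,dm+O\big((\tau+\lambda)\|\phi\|_{C^1}\big)=\langle Qu(t_j),\chi(t_j)\rangle+O(\epsilon\ell^{11s/100}).
\]
The low modes therefore cancel:
\[
\langle u(t'),\chi(t')\rangle=\langle u(t_j),(1-Q)\chi(t_j)\rangle+O(\epsilon\ell^{11s/100}).
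\]
For the high modes, Lemma \ref{L-dual} gives
\[
\|(1-Q)\chi(t_j)\|_{H^3}\le CL^{s/2}(t_j-t')^{-1/2}\le C\ell^{\beta/2}.
\]
Using admissibility at $t_j$ and taking the supremum over $\chi(t')$, we conclude that
\begin{equation}\label{weaknorm}
\|u(t')\|_{H^{-3}}=o(\epsilon\,\ell^{s/10}),\qquad\text{uniformly for }t'\in[t_{j+1},\hat t\,].
\end{equation}

\step{4}{The strong norm} On $[t_{j+1},\hat t\,]$ the partition is $\cP_{j+1}$ and $\bar\ell=\ell/2$. We may take $r=\frac14$ in \eqref{stress2}, and \eqref{res} gives $|\langle\cR,u\rangle|\le C\ell^2$.

By \eqref{sup}, the increments of $X$ and of $\Pi\bX$ over an interval of length $y\le L$ lie in $[0,CL]$. On $(0,CL]$ we have $w\ge cL^{-1-s}$. Keeping only these increments in $D$ and using Parseval's identity,
\[
D\ge cL^{-1-s}\int_0^L\|u(\cdot+y)-u\|^2\,dy\ge cL^{-s}\|(1-Q)u\|^2.
\]
Moreover $\|Qu\|^2\le CL^{-6}\epsilon^2\ell^{s/5}$ by \eqref{weaknorm}. Hence \eqref{ueq} gives
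\[
-\frac d{dt}\|u\|^2\le-cL^{-s}\big(\|u\|^2-CL^{-6}\epsilon^2\ell^{s/5}\big)+C\ell^2.
\]
The interval has length $c\ell^\beta=cL^s\ell^{-\beta}$. Gr\"onwall's lemma yields
\[
\|u(t_{j+1})\|^2\le Ce^{-c\ell^{-\beta}}+C\ell^{4-2s+7s/50}+C\ell^{2+2\beta}=o(\ell^{2+2\gamma}).
\]
Since $\ell_{j+1}=\ell/2$, this bound and \eqref{weaknorm} show that $X(t_{j+1})$ is admissible at level $j+1$ as soon as $\ell\le1/n$ is small enough.
\end{proof}

\subsection{The full cascade}

\begin{theorem}\label{T-cascade}
Let $n\ge n_*$, and let $Y$ be admissible at level $0$. There is a cluster solution $\rho$ with initial datum $\rho_0$ which is represented by $Y$ at time $t_0$. Moreover, for every $N=2^jn$ there are distinct initial phases with
\begin{equation}\label{quantile}
\bigg(\frac1N\sum_{i=1}^N\Big|\theta_i(0)-X_0\Big(\frac{i-1/2}N\Big)\Big|^2\bigg)^{1/2}\le CN^{-1-\gamma}
\end{equation}
for which the system \eqref{KM} of identical oscillators satisfies $\rho^N_t=\rho_t$ for all $t\ge N^{-\beta}$.
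\end{theorem}

\begin{proof}
Apply Proposition \ref{P-stage} for $j=0,1,2,\dots$, and continue forwards from $t_0$ by Proposition \ref{P-wp}. This defines $X(t)$ for all $t>0$. On $[t_j,\infty)$ it is a Filippov solution with $2^jn$ identical oscillators. By \eqref{sup}, $X(t)\to X_0$ uniformly as $t\to0$. The measures represented by $X(t)$ therefore form the required cluster solution.

For the second statement, let $\ell=\ell_j=1/N$. Solve backwards from $X(t_j)$ down to time $0$ with Lemma \ref{L-back}, keeping the partition $\cP_j$. On $[0,t_j]$ we have $\bar\ell\le\ell$ and $|R|\le C\ell^2$. By \eqref{res} and \eqref{stress2} with $r=\frac14$,
\[
|\langle\cR,u\rangle|\le\ell^{2-s}|\langle\partial_mb,u\rangle|+C\ell^2\le C\ell^{2-s}\|u\|+C\ell^2.
\]
By \eqref{ueq}, the quantity $M=\sup_{[0,t_j]}\|u\|$ satisfies
\[
M^2\le\ell^{2+2\gamma}+C\ell^{2-s}M+C\ell^{2+\beta},
\]
so $M\le C\ell^{1+\gamma}$. The cell averages of $X_0$ differ from its midpoint values by $O(\ell^2)$, and \eqref{quantile} follows. Read forwards, this curve is the unique Filippov solution with its initial phases, and it coincides with $X$ from $t_j=N^{-\beta}$ on.
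\end{proof}

\section{Non-uniqueness of the mean-field limit and synchronization}\label{S-main}

\subsection{Arbitrary smooth densities}

\begin{theorem}\label{T-main}
Let $\alpha\in(\frac12,1)$, let $\rho_0$ be any smooth positive probability density on $\T$, and let $X_0$ be a profile that represents it. There are a power of two $n$ and cluster solutions $\rho^a$, $a\in[0,1/n)$, all with initial datum $\rho_0$, such that:
\begin{enumerate}
\item If $a\ne a'$, then $\rho^a_t\ne\rho^{a'}_t$ for every $t>0$.
\item For every $a$ and every power of two $N\ge n$, there are distinct initial phases within $CN^{-1-\gamma}$, in quadratic mean, of the quantiles $X_0(a+(i-\frac12)/N)$, for which identical oscillators satisfy $\rho^N_t=\rho^a_t$ for all $t\ge N^{-\beta}$.
\item For every $a$ and every frequency law $g$, there are smooth positive densities $\varrho^N\to\rho_0$ such that independent initial data with law $\varrho^N\otimes g$ give $f^N\to\rho^a\otimes g$ in probability.
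\end{enumerate}
\end{theorem}

\begin{proof}
The profiles $X_0(\cdot+a)$ all represent $\rho_0$, and they share the constants of Section \ref{S-cascade}. Fix a power of two $n\ge n_*$. For each $a$, apply Theorem \ref{T-cascade} to $X_0(\cdot+a)$ and to the admissible profile $Y=\Pi_0\bX(t_0)$. This gives $\rho^a$ and (2). Lemma \ref{L-attain} gives (3).

For $t\ge t_0$ we have $\rho_t^a=\frac1n\sum_k\delta_{\theta_k(t)}$, and conservation of the mean gives
\[
\sum_{k=1}^n\theta_k(t)=n\int_0^1X_0(m+a)\,dm=n\int_0^1X_0\,dm+2\pi na.
\]
Modulo $2\pi$, the left side is determined by the measure $\rho^a_t$. This proves (1) for $t\ge t_0$. If two of the solutions agreed at a time in $(0,t_0)$, they would agree at $t_0$ by Proposition \ref{P-wp}.
\end{proof}

\begin{remark}
If $a$ is a dyadic rational and $N$ is large, the quantiles in (2) are the same points of $\T$ as for $a=0$. Infinitely many different limits thus arise from one discretization of $\rho_0$, through displacements that are $o(1/N)$ in quadratic mean.
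\end{remark}

Recall that a sequence of exchangeable laws is \emph{$f$-chaotic} if the empirical measures converge in probability to the deterministic measure $f$; see \cite{Sz}.

\begin{corollary}\label{C-chaos}
For every smooth positive $\rho_0$ and every frequency law $g$, there are $(\rho_0\otimes g)$-chaotic initial data for \eqref{KM} whose evolution is not chaotic at any time $t>0$. There are also such data with independent, identically distributed oscillators for each $N$, for which $f^N_t$ has no limit in law at any time $t>0$.
\end{corollary}

\begin{proof}
Take $a\ne a'$ in Theorem \ref{T-main}(3). For the first claim, choose between the two sequences of data by a fair coin. For the second, use one sequence for even $N$ and the other for odd $N$.
\end{proof}

\subsection{Synchronization out of incoherence}

\begin{theorem}\label{T-sync}
Let $\nu$ be the empirical measure of any finite configuration of phases. There are $T_\nu>0$ and a $C^\infty$ neighborhood $\mathcal U_\nu$ of the uniform density with the following property. For every probability density $\rho_0\in\mathcal U_\nu$, every $T\ge T_\nu$ and every rotation $\nu'$ of $\nu$, some cluster solution with datum $\rho_0$ satisfies $\rho_T=\nu'$. This solution is a mean-field limit in the sense of Theorem \ref{T-cascade} and of Lemma \ref{L-attain}.
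\end{theorem}

\begin{proof}
A single $n_*$ serves for all densities in a fixed small neighborhood of the uniform one. Choose $n\ge n_*$ to be a multiple of the number of phases in $\nu$. Then $\nu'$ is represented by a profile $Y'$ that is constant on the cells of $\cP_0$. After a shift of the variable $m$, the profile $X_0$ of $\rho_0$ has the same mean as $Y'$. Let $A$ be the affine profile with that mean.

Solve backwards from $Y'$ at time $T$ with Lemma \ref{L-back}, and let $Y$ be the value at $t_0$. Then
\[
\|Y-\Pi_0\bX(t_0)\|\le Ce^{-c(T-t_0)}+\|A-\bX(t_0)\|.
\]
With $n$ fixed, the first term is small for large $T$. By Lemma \ref{L-ref}, the second is small when $\rho_0$ is close to uniform. Thus $Y$ is admissible at level $0$. Theorem \ref{T-cascade} gives the solution, and it equals $\nu'$ at time $T$ by Proposition \ref{P-wp}.
\end{proof}

\begin{remark}
Take $\nu$ to be a Dirac mass, $\rho_0$ uniform and $n$ a power of two, and restore the coupling $K$. There is $T_*=T_*(\alpha)$ such that, for every large power of two $N$, a perturbation of size $O(N^{-1-\gamma})$ of an equally spaced equilibrium is completely synchronized at time $T_*/K$, at any prescribed phase. For $\alpha\le\frac12$, the stability estimate of \cite{Po} forces such a perturbation to wait for a time of order at least $\log N$. By Lemma \ref{L-attain}, the same macroscopic synchronization occurs for every frequency law, however weak the coupling.
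\end{remark}

\subsection{Comparison with previous results}\label{SS-comp}
Equation \eqref{agg} is an aggregation equation whose attractive potential behaves like $|\theta|^{1-s}$. For potentials with at most a Lipschitz cusp, which correspond here to $\alpha\le\frac12$, measure solutions are unique and stable beyond blow-up \cite{CDFLS,CJLV}. For the repulsive sign one obtains a fractional porous medium equation \cite{CV}, whose mean-field limit is well understood \cite{CFP,Du,BO,Se}. Lemma \ref{L-back} relies on the same one-dimensional convexity as \cite{CFP,BO}, and Lemma \ref{L-lin} plays the role of the commutator estimates in \cite{Du,Se}. Nguyen and Serfaty \cite{NS} treat very singular interactions of either sign. They show that, for a class of attractive interactions, collisions limit the time range of their most singular results. We follow the system through its collisions.

The examples of \cite{BN} are specially designed initial data. Here the datum is an arbitrary smooth positive density, with no symmetry or smallness, and the main work is to steer the cascade exactly onto it. Since only the properties of $h$ listed in Section \ref{S-prelim} are used, the results also hold for the periodic attractive Riesz forces of order $s\in(0,1)$.

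One question remains open. The data in Theorem \ref{T-main} are chosen so as to produce a given limit. When the phases are sampled independently from one \emph{fixed} smooth density, Theorem \ref{T-iid} shows that every limit solves \eqref{agg}, but we do not determine which solutions are selected. We expect the limit to be random in that case.

\appendix

\section{The reference profile and the dual equation}\label{App}

\begin{proof}[Proof of Lemma \ref{L-ref}]
Let $G_t(Y)=\V[Y]-\bar\ell(t)^{2-s}\kappa\,\partial_m\big((\partial_mY)^{-s}\big)$. For a smooth profile $Y$ with $\partial_mY\ge c$, we have $\V[Y]=-(h*\varrho)\circ Y$, where $\varrho=(Y^{-1})'$. Convolution with $h\in L^1(\T)$ is bounded on every $C^k$. By the chain rule, $G_t$ maps $C^\infty$-bounded sets of such profiles to bounded sets. On such sets, uniformly in $t$ and $\bar\ell$,
\begin{equation}\label{GLip}
\|G_t(Y)-G_t(\tilde Y)\|_{C^k}\le C_k\|Y-\tilde Y\|_{C^{k+2}}.
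\end{equation}
Moreover $G_t(Y)$ has mean zero, and it vanishes when $Y$ is affine.

Fix an integer $M\ge2/\beta$. Define $Y^0=X_0$ and $Y^{i+1}(t)=X_0+\int_0^tG_{t'}(Y^i(t'))\,dt'$ for $0\le i\le M$. For $T_0$ small, these finitely many iterates satisfy $\partial_mY^i\ge\frac12\min X_0'$. By induction and \eqref{GLip}, $\|Y^{i+1}-Y^i\|_{C^k}\le C_kt^{i+1}$. We take $\bX=Y^{M+1}$, so that $R=G_t(Y^M)-G_t(Y^{M+1})=O(t^{M+1})$. The last assertion follows from \eqref{GLip} with $\tilde Y=A$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L-dual}]
Write $\chi(t,m)=\zeta(t,\bX(t,m))$. The Sobolev norms of $\chi$ and $\zeta$ are equivalent. Let $\varrho=(\bX^{-1})'$ and $v=\partial_t\bX\circ\bX^{-1}$. These functions are bounded in every $C^k$, and $\varrho\ge c$. Define
\[
\Lambda\zeta(x)=\int_\T w(y)\big(\zeta(x)-\zeta(x+y)\big)\,dy.
\]
In the new variable $\cL$ becomes $\Lambda(\varrho\zeta)-\zeta\Lambda\varrho$, and the equation reads
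\[
\partial_t\zeta+v\,\partial_x\zeta+\varrho\Lambda\zeta=\zeta\Lambda\varrho-[\Lambda,\varrho]\zeta.
\]
By \eqref{h1}, the symbol $\Lambda_k=\int w(y)(1-\cos ky)\,dy$ is comparable to $|k|^s$, and $|\Lambda_k-\Lambda_l|\le C|k-l|$.

Let $S=(1-\partial_x^2)^{\vartheta/2}$ with $\vartheta\ge1$. Its symbol satisfies $|S_k-S_l|\le C\langle k-l\rangle^\vartheta\langle l\rangle^{\vartheta-1}$. Young's inequality for Fourier series shows that $[\Lambda,\varrho]$ is bounded on $H^\vartheta$, and that $[S,v]\partial_x$ and $[S,\varrho]\Lambda$ map $H^\vartheta$ to $L^2$. Thus $\psi=S\zeta$ satisfies
\[
\|\partial_t\psi+v\,\partial_x\psi+\varrho\Lambda\psi\|_{L^2}\le C\|\psi\|_{L^2}.
\]
Furthermore,
\begin{align*}
\int\varrho\,\psi\Lambda\psi&=\frac12\iint\varrho(x)w(y)\big(\psi(x)-\psi(x+y)\big)^2\,dx\,dy+\frac12\int\psi^2\Lambda\varrho\\
&\ge c\|\psi\|_{H^{s/2}}^2-C\|\psi\|_{L^2}^2.
\end{align*}
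It follows that
\[
\frac d{dt}\|\zeta\|_{H^\vartheta}^2+c\|\zeta\|_{H^{\vartheta+s/2}}^2\le C_\vartheta\|\zeta\|_{H^\vartheta}^2.
\]
The same estimate holds for the Fourier--Galerkin approximations, which gives a smooth solution. The choice $\vartheta=3$ bounds $\|\zeta(t)\|_{H^3}$ and $\int_{t'}^t\|\zeta\|_{H^{3+s/2}}^2$. The choice $\vartheta=3+s/2$ shows that $(t-t')\|\zeta(t)\|^2_{H^{3+s/2}}$ is at most a constant times that integral. Finally, $\cL$ maps $H^3$ to $H^2$, which bounds $\partial_t\chi$.
\end{proof}

\end{document}
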